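\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the isomorphic Dvoretzky-Milman Theorem\\ for general random ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson showed that a product of two independent random matrices, which may be far from gaussian, embeds a Euclidean space of the optimal dimension in an arbitrary normed space. We give a short proof of that theorem under weaker assumptions. The lower bound, which was the hard part, follows from an elementary inequality between gaussian and Bernoulli averages and uses neither chaining nor majorizing measures.
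\end{abstract}

\section{Introduction}
By Dvoretzky's Theorem \cite{Dv}, every infinite dimensional normed space has almost Euclidean subspaces of each finite dimension. Milman \cite{Mil} found a sharp quantitative version in which the subspace is random. We recall it in the gaussian form given by Pisier \cite{Pi}.

Let $K\subset\R^n$ be a centrally symmetric convex body, with norm $\|\cdot\|_K$ and polar $K^\circ$. If $G$ is the standard gaussian vector in $\R^n$, put
$$
\ell(K)=\E\|G\|_K,\qquad R(K)=\sup_{t\in K^\circ}\|t\|_2,\qquad d^*(K)=\left(\frac{\ell(K)}{R(K)}\right)^2 .
$$
We have $\|x\|_K\le R(K)\|x\|_2$, so the \emph{critical dimension} $d^*(K)$ is at most $n$. Milman's theorem says that if $d\le c(\eps)d^*(K)$ and $T$ is an $n\times d$ standard gaussian matrix, then with high probability $\|Tx\|_K$ is within a factor $1\pm\eps$ of $\ell(K)$ on all of $S^{d-1}$.

For other matrices with iid entries even an isomorphic estimate can fail. If $K=[-1,1]^n$ and the entries of $T$ are signs, then $\|Tx\|_K$ takes both the values $1$ and $\sqrt d$ on the sphere. Mendelson \cite{M} discovered that multiplying two random matrices removes this obstruction.

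\begin{framed}
Let $Z_1,\dots,Z_m$ be copies of a random vector $Z$ in $\R^n$ and let $X_1,\dots,X_m$ be copies of a random vector $X$ in $\R^d$, all $2m$ vectors being independent. The matrix $\Gamma_1$ has rows $Z_i/\sqrt m$, the matrix $\Gamma_2$ has columns $X_i$, and $\Gamma=\Gamma_1^*\Gamma_2^*$. Thus
$$
\Gamma v=\frac1{\sqrt m}\sum_{i=1}^m\inr{X_i,v}Z_i,\qquad v\in\R^d .
$$
\end{framed}

The main result of \cite{M} is that, under mild conditions, $\|\Gamma x\|_K$ is equivalent to $\ell(K)$ on $S^{d-1}$ when $d$ is proportional to $d^*(K)$. Bartl and Mendelson \cite{BM} later obtained an almost isometric estimate for rotation invariant $X$ and for $Z$ with iid coordinates. Their lower bound uses the independence of the coordinates, so it does not cover the setting of \cite{M}. The purpose of this note is to give a short proof of the theorem of \cite{M} in its full generality.

\subsection{The Assumptions}
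A centred random vector $Y$ is called \emph{isotropic} when $\E\inr{Y,t}^2=\|t\|_2^2$ for all $t$. Such a vector is \emph{$L$-subgaussian} when $\|\inr{Y,t}\|_{L_p}\le L\sqrt p\,\|t\|_2$ for all $t$ and all $p\ge2$.

\begin{Assumption}\label{ass:Z}
The vector $Z$ is symmetric, isotropic and $L$-subgaussian, where $L\ge1$.
\end{Assumption}

\begin{Assumption}\label{ass:X}
The vector $X$ is isotropic, and for some $0<\kappa_0,\eta\le1$,
$$
Pr\left(|\inr{X,v}|\ge\kappa_0\right)\ge\eta\qquad\text{for all } v\in S^{d-1}.
$$
\end{Assumption}

These two assumptions are in force throughout, and we write $\kappa=\kappa_0\sqrt\eta$. Given $\kappa_1\ge1$, let $\cA$ be the event that $\Gamma_2$ has operator norm at most $\kappa_1\sqrt m$:
$$
\cA=\Bigl\{\ \sum_{i=1}^m\inr{X_i,v}^2\le\kappa_1^2m\ \text{ for all } v\in S^{d-1}\Bigr\}.
$$

\subsection{The main result}

\begin{Theorem}\label{thm:main}
For suitable absolute constants $c_0,c_1,C_0,C>0$, suppose that
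\begin{equation}\label{eq:dims}
m\ge \frac{C_0L^4}{\eta}\,n\qquad\text{and}\qquad 1\le d\le \frac{c_0\kappa^2}{\log(eL\kappa_1/\kappa)}\,d^*(K).
\end{equation}
Then, with probability at least $Pr(\cA)-\exp(-c_1\kappa^2d^*(K))$,
$$
\frac{\kappa}{32}\,\ell(K)\le\|\Gamma x\|_K\le CL\kappa_1\,\ell(K)\qquad\text{for all }x\in S^{d-1}.
$$
\end{Theorem}

As in the gaussian case, it is enough to treat one vector at a time. We prove the following two estimates.

\begin{Theorem}\label{thm:upper}
For an absolute constant $C_1\ge1$ and each $v\in S^{d-1}$,
$$
Pr\bigl(\cA\cap\{\|\Gamma v\|_K>C_1L\kappa_1\ell(K)\}\bigr)\le2\exp(-d^*(K)).
$$
\end{Theorem}

\begin{Theorem}\label{thm:lower}
For absolute constants $C_0$ and $0<c_2\le1$, if $m\ge C_0L^4n/\eta$ then each $v\in S^{d-1}$ satisfies
$$
Pr\left(\|\Gamma v\|_K<\frac{\kappa}{16}\,\ell(K)\right)\le4\exp(-c_2\kappa^2d^*(K)).
$$
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
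Put $\rho=\kappa/(64C_1L\kappa_1)$. The usual volume argument gives a $\rho$-net $V\subset S^{d-1}$ with $|V|\le(3/\rho)^d$. By the union bound, the inequalities
$$
\frac{\kappa}{16}\,\ell(K)\le\|\Gamma v\|_K\le C_1L\kappa_1\ell(K),\qquad v\in V,
$$
hold on $\cA$ outside a set of probability at most
$$
6(3/\rho)^d\exp(-c_2\kappa^2d^*(K))\le\exp(-c_2\kappa^2d^*(K)/2).
$$
The last step follows from \eqref{eq:dims} when $c_0$ is small enough.

Suppose that they hold, and let $M=\max_{x\in S^{d-1}}\|\Gamma x\|_K$. Each $x\in S^{d-1}$ is within distance $\rho$ of some $v\in V$, and then $\|\Gamma x-\Gamma v\|_K\le\rho M$. Hence $M\le C_1L\kappa_1\ell(K)+\rho M$, which gives $M\le2C_1L\kappa_1\ell(K)$. It follows that $\|\Gamma x\|_K\ge\kappa\ell(K)/16-\rho M\ge\kappa\ell(K)/32$.
\end{proof}

\begin{Remark}\label{rem:compare}
Theorem \ref{thm:main} contains Theorem 1.12 of \cite{M} (we use the numbering of the arXiv version). The hypotheses there imply ours with $\eta=0.999$, and the event used there is a subset of $\cA$. The dimensions there are
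$$
m\ge c\max\{d^*(K)/\rho,\,n\},\qquad d=c'\,\theta^{4/(2+q)}\log^{-5}(5/\rho)\,d^*(K),
$$
where $\theta<1/4$, $q>2$, and $c,c',\rho$ are constants supplied by the proof. With the value of $\rho$ chosen above, $c=C_0L^4/\eta$ and $c'=c_0\kappa^2$, these dimensions satisfy \eqref{eq:dims} for every $\theta$ and $q$.

Three hypotheses of \cite{M} are not needed here: the small-ball property of $Z$, the $L_q$--$L_2$ norm equivalence for $X$, and the bound on the action of $\Gamma_2$ on sparse vectors.
\end{Remark}

The proof in \cite{M} runs two chaining arguments. It also establishes a majorizing measures theorem for certain Bernoulli processes, by means of Talagrand's growth condition and the Bernoulli version of Sudakov's minoration. From that proof we keep the outline of the lower bound: insert random signs, set the large coefficients $\inr{X_i,v}$ aside, and use contraction and concentration. Two observations replace the rest.

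First, $|g|$ is stochastically smaller than $2+\delta|g|$, where $g$ is a standard gaussian variable and $\delta$ is an independent selector with mean $e^{-2}$. So a gaussian average is at most twice the Bernoulli average plus a gaussian average over a small random set of indices. Both gaussian averages are controlled by singular values, whatever the norm. Second, the terms with large coefficients never have to be estimated. After conditioning they form a fixed vector, and adding a fixed vector cannot decrease the expected norm of a symmetric sum.

Truncating gaussian variables in order to compare them with signs is a classical idea. It appears in Talagrand's proof of the Bernoulli minoration \cite[Section 4.5]{LT}, and a comparison of the two averages that involves an exceptional set of indices can be found in \cite[Proposition 5.5]{T94}. The upper bound is an application of Talagrand's subgaussian comparison theorem conditionally on $(X_i)$, a step that is used for expectations in \cite{BM}.

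We give examples in Section \ref{sec:examples} and state the three textbook results that we need in Section \ref{sec:tools}. Sections \ref{sec:upper} and \ref{sec:lower} contain the proofs of Theorems \ref{thm:upper} and \ref{thm:lower}.

As for notation, $c,C,c_1,C_1,\dots$ are positive absolute constants unless a dependence is displayed, and those without a subscript may differ between occurrences. The $\eps_i$ are uniform random signs and the $g_i$ are standard gaussian variables, independent of each other and of everything else. A subscript on $\E$ indicates the variables over which we average.

\section{Examples}\label{sec:examples}
The event $\cA$ involves only the largest singular value of $\Gamma_2$. The log-concave and heavy-tailed examples of \cite[Section 2]{M} therefore carry over, and the estimates on sparse vectors made there can be skipped. In the subgaussian case no small-ball assumption remains.

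\begin{Corollary}
Let $X$ and $Z$ be symmetric, isotropic and $L$-subgaussian. If $m\ge C(L)n$ and $d\le c(L)d^*(K)$, then with probability at least $1-3\exp(-c(L)d^*(K))$,
$$
c(L)\ell(K)\le\|\Gamma x\|_K\le C(L)\ell(K)\qquad\text{for all }x\in S^{d-1}.
$$
\end{Corollary}

\begin{proof}
For $v\in S^{d-1}$ we have $\E\inr{X,v}^4\le16L^4$. By the Paley-Zygmund inequality, Assumption \ref{ass:X} holds with $\kappa_0=1/2$ and $\eta=1/(32L^4)$. Since $d\le n$, Theorem \ref{thm:sv} below, applied to the $X_i$ with $u=\sqrt n$, gives $Pr(\cA)\ge1-2e^{-n}$ for $\kappa_1=2$. Now use Theorem \ref{thm:main}.
\end{proof}

For instance, both factors may be matrices of independent signs. The small-ball assumption of \cite{M} excludes this case, because $\eps_1+\eps_2$ vanishes with probability $1/2$.

\section{Subgaussian vectors and Bernoulli processes}\label{sec:tools}
The first result we quote is the standard bound on the extremal singular values of a subgaussian matrix. It is proved with Bernstein's inequality and a net \cite[Theorem 4.6.1]{V}.

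\begin{Theorem}\label{thm:sv}
Let $Y_1,\dots,Y_k$ be independent, centred, isotropic, $L$-subgaussian vectors in $\R^n$. For $u\ge0$, with probability at least $1-2e^{-u^2}$,
$$
\sup_{t\in S^{n-1}}\Bigl|\Bigl(\sum_{i=1}^k\inr{Y_i,t}^2\Bigr)^{1/2}-\sqrt k\,\Bigr|\le CL^2(\sqrt n+u).
$$
\end{Theorem}

The second is Talagrand's concentration inequality on the cube \cite{T88}; see also \cite[Theorem 5.2.16]{V}.

\begin{Theorem}\label{thm:conc}
Let $f:\R^N\to\R$ be convex and $\sigma$-Lipschitz for the Euclidean norm, and let $\eps=(\eps_i)_{i=1}^N$. For $u>0$,
$$
Pr\left(|f(\eps)-\E f(\eps)|>u\right)\le2\exp(-cu^2/\sigma^2).
$$
\end{Theorem}

The third is Talagrand's subgaussian comparison theorem \cite{T87} in its tail form; see \cite[Theorems 8.5.5 and 8.6.1]{V}.

\begin{Theorem}\label{thm:comp}
Let $Y$ be a random vector in $\R^n$ with $\E\exp\inr{Y,t}\le\exp(\sigma^2\|t\|_2^2/2)$ for all $t\in\R^n$. For $u\ge0$,
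$$
Pr\bigl(\|Y\|_K>C\sigma(\ell(K)+uR(K))\bigr)\le2e^{-u^2}.
$$
\end{Theorem}

Versions of all three are also taken as known in \cite{M}. Theorem \ref{thm:comp} is the usual corollary of the majorizing measures theorem, and its moment form is quoted in the proof of Lemma 4.2 there. We use it once, and only for the upper bound. For a stronger form of the comparison see \cite{vH}, and for a proof of that form without chaining see \cite{KC}.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
The symmetry of $Z$ and the inequality $(2k)!\ge k!\,k^k$ give
$$
\E\exp\inr{Z,t}=\sum_{k\ge0}\frac{\E\inr{Z,t}^{2k}}{(2k)!}\le\sum_{k\ge0}\frac{(2kL^2\|t\|_2^2)^k}{(2k)!}\le\exp(2L^2\|t\|_2^2).
$$
Condition on a realization of $(X_i)_{i=1}^m$ in $\cA$. By independence,
$$
\E_Z\exp\inr{\Gamma v,t}\le\exp\Bigl(\frac{2L^2\|t\|_2^2}{m}\sum_{i=1}^m\inr{X_i,v}^2\Bigr)\le\exp(2L^2\kappa_1^2\|t\|_2^2).
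$$
Apply Theorem \ref{thm:comp} to $Y=\Gamma v$ with $\sigma=2L\kappa_1$ and $u=\sqrt{d^*(K)}$, noting that $uR(K)=\ell(K)$. Integrating over $\cA$ gives the claim. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
Let $(z_i)_{i\in I}$ be a finite family in $\R^n$. For $H\subset I$, write $\lambda_{\min}(H)$ and $\lambda_{\max}(H)$ for the minimum and the maximum of
$$
\Bigl(\sum_{i\in H}\inr{z_i,t}^2\Bigr)^{1/2}
$$
over $t\in S^{n-1}$. Let $(\delta_i)_{i\in I}$ be $\{0,1\}$-valued variables with mean $e^{-2}$, independent of each other and of everything else, and set $J=\{i\in I:\delta_i=1\}$.

\subsection{Preliminary estimates}
This is all that we need to know about the vectors $Z_i$, apart from their symmetry.

\begin{Lemma}\label{lem:gap}
Let $I\subset\{1,\dots,m\}$ be a fixed set with $N\ge C_2L^4n$ elements, and take $z_i=Z_i$. With probability at least $1-e^{-n}$,
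\begin{equation}\label{eq:gap}
\lambda_{\max}(I)\le2\sqrt N\qquad\text{and}\qquad\lambda_{\min}(I)-\E_\delta\lambda_{\max}(J)\ge\frac{\sqrt N}{2}.
\end{equation}
\end{Lemma}

\begin{proof}
For a fixed $H\subset I$, let $D_H$ be the larger of the distances from $\lambda_{\min}(H)$ and from $\lambda_{\max}(H)$ to $\sqrt{|H|}$. Integrating the tail bound of Theorem \ref{thm:sv} gives $\|D_H\|_{L_n}\le CL^2\sqrt n$ for every $H$.

Set $D=D_I+\E_\delta D_J$. The second term is a convex combination of the variables $D_H$, so $\|D\|_{L_n}\le2CL^2\sqrt n$. By Markov's inequality, with probability at least $1-e^{-n}$,
$$
D\le2eCL^2\sqrt n\le\frac{\sqrt N}{10},
$$
provided that $C_2$ is large enough. On this event $\lambda_{\max}(I)\le\sqrt N+D\le2\sqrt N$. Moreover $\E_\delta\sqrt{|J|}\le(\E_\delta|J|)^{1/2}=\sqrt N/e$, and so
$$
\lambda_{\min}(I)-\E_\delta\lambda_{\max}(J)\ge\sqrt N-\frac{\sqrt N}{e}-D\ge\frac{\sqrt N}{2}.
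$$
\end{proof}

\subsection{A lower bound on Bernoulli averages}
We now fix the vectors $z_i$ and consider
$$
\Phi(a)=\E_\eps\Bigl\|\sum_{i\in I}\eps_ia_iz_i\Bigr\|_K,\qquad a\in\R^I .
$$
This is a seminorm. As a function of a single coordinate it is convex and even, so it is nondecreasing in each $|a_i|$. This is the contraction principle.

\begin{Theorem}\label{thm:bern}
Every finite family $(z_i)_{i\in I}$ in $\R^n$ satisfies
$$
\E\Bigl\|\sum_{i\in I}\eps_iz_i\Bigr\|_K\ge\frac12\bigl(\lambda_{\min}(I)-\E_\delta\lambda_{\max}(J)\bigr)\ell(K).
$$
\end{Theorem}

\begin{proof}
For $s\ge0$,
$$
Pr(|g_i|>2+s)=\sqrt{\frac2\pi}\int_s^\infty e^{-(x+2)^2/2}\,dx\le e^{-2}Pr(|g_i|>s)=Pr(\delta_i|g_i|>s).
$$
Hence $|g_i|$ is stochastically dominated by $2+\delta_i|g_i|$. The coordinates are independent and $\Phi$ is monotone, so
$$
\E\,\Phi\bigl((|g_i|)_i\bigr)\le\E\,\Phi\bigl((2+\delta_i|g_i|)_i\bigr)\le2\Phi(1,\dots,1)+\E\,\Phi\bigl((\delta_i|g_i|)_i\bigr).
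$$
Since $\eps_i|g_i|$ is a standard gaussian variable, this reads
\begin{equation}\label{eq:key}
\E\Bigl\|\sum_{i\in I}g_iz_i\Bigr\|_K\le2\,\E\Bigl\|\sum_{i\in I}\eps_iz_i\Bigr\|_K+\E_\delta\E_g\Bigl\|\sum_{i\in J}g_iz_i\Bigr\|_K .
\end{equation}

For a fixed $H\subset I$, the covariance of $\sum_{i\in H}g_iz_i$ lies between $\lambda_{\min}^2(H)\,\mathrm{Id}$ and $\lambda_{\max}^2(H)\,\mathrm{Id}$ in the positive semidefinite order. Increasing the covariance of a centred gaussian vector amounts to adding an independent centred gaussian vector. By Jensen's inequality, this cannot decrease the expected norm. Therefore
$$
\lambda_{\min}(H)\ell(K)\le\E\Bigl\|\sum_{i\in H}g_iz_i\Bigr\|_K\le\lambda_{\max}(H)\ell(K).
$$
Substitute the left inequality for $H=I$, and the right one for $H=J$, into \eqref{eq:key}.
\end{proof}

\subsection{Completing the lower bound}
Fix $v\in S^{d-1}$ and put
$$
a_i=\inr{X_i,v},\qquad\beta=\sqrt{2/\eta},\qquad I=\{i\le m:\kappa_0\le|a_i|\le\beta\},\qquad N=|I|.
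$$
Isotropy and Chebyshev's inequality give $Pr(|a_i|>\beta)\le\eta/2$. By Assumption \ref{ass:X}, each index belongs to $I$ with probability at least $\eta/2$, independently of the others. Take $C_0=\max\{16,4C_2\}$. By Chernoff's bound, outside an event of probability at most $e^{-\eta m/16}\le e^{-n}$,
\begin{equation}\label{eq:N}
N\ge\frac{\eta m}{4}\ge C_2L^4n .
\end{equation}
Condition on a realization of $(X_i)_{i=1}^m$ for which \eqref{eq:N} holds. The set $I$ is now fixed.

The $Z_i$ are independent and symmetric, so we may change the signs of those with $i\in I$ at random. Thus $\sqrt m\,\|\Gamma v\|_K$ has the same distribution as $f(\eps)$, where
$$
f(y)=\Bigl\|b+\sum_{i\in I}y_ia_iZ_i\Bigr\|_K\quad(y\in\R^I),\qquad b=\sum_{i\notin I}a_iZ_i .
$$
By Lemma \ref{lem:gap}, \eqref{eq:gap} holds with probability at least $1-e^{-n}$. Condition also on such a realization of $(Z_i)_{i=1}^m$, so that only the signs remain random.

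For any vector $w$ we have $\|b+w\|_K+\|b-w\|_K\ge2\|w\|_K$. We use this together with the symmetry of $\eps$, then the contraction principle, and finally Theorem \ref{thm:bern} and \eqref{eq:gap}:
$$
\E_\eps f(\eps)\ge\E_\eps\Bigl\|\sum_{i\in I}\eps_ia_iZ_i\Bigr\|_K\ge\kappa_0\,\E_\eps\Bigl\|\sum_{i\in I}\eps_iZ_i\Bigr\|_K\ge\frac{\kappa_0\sqrt N}{4}\,\ell(K).
$$
The function $f$ is convex. Its Lipschitz constant is at most $2\beta\sqrt N R(K)$, because
$$
|f(y)-f(y')|\le R(K)\Bigl\|\sum_{i\in I}(y_i-y_i')a_iZ_i\Bigr\|_2\le R(K)\lambda_{\max}(I)\,\beta\,\|y-y'\|_2 .
$$
Theorem \ref{thm:conc} now gives
$$
Pr_\eps\Bigl(f(\eps)<\frac{\kappa_0\sqrt N}{8}\,\ell(K)\Bigr)\le2\exp\Bigl(-\frac{c\,\kappa_0^2\,\ell(K)^2}{256\,\beta^2R(K)^2}\Bigr)=2\exp\Bigl(-\frac{c\,\kappa^2d^*(K)}{512}\Bigr).
$$
By \eqref{eq:N}, $\kappa_0\sqrt N/8\ge\kappa\sqrt m/16$. Adding the probabilities of the two events excluded by the conditioning,
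$$
Pr\left(\|\Gamma v\|_K<\frac{\kappa}{16}\,\ell(K)\right)\le2e^{-n}+2\exp\Bigl(-\frac{c\,\kappa^2d^*(K)}{512}\Bigr).
$$
Since $\kappa^2d^*(K)\le n$, Theorem \ref{thm:lower} follows with $c_2=\min\{1,c/512\}$. \qed

\end{document}
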